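# A short proof of the generic standard form at simple resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biasco and Chierchia proved that, for a generic analytic potential $f$, the averaged Hamiltonians of $\frac12|y|^2+\varepsilon f(x)$ at simple resonances can be put in a pendulum-like standard form, controlled by one parameter that does not depend on the resonance. We give a short proof. It consists of one translation, made on the widest available complex strip, followed by one estimate of Fourier coefficients. We also prove the averaging theorem that the original argument quotes, so only textbook facts are used.

## 1. Introduction

Near a simple resonance $y\cdot k=0$, averaging reduces $\frac12|y|^2+\varepsilon f(x)$, up to an exponentially small remainder, to a *secular Hamiltonian* that depends on the single angle $k\cdot x$. The main theorem of Biasco and Chierchia [1, Theorem 3.1] brings it to the form $(1+\nu)p_1^2+G(\hat p,q_1)$, uniformly in $k$. This is the starting point of their singular KAM theory [4].

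For one fixed Hamiltonian the reduction is easy: translate the momentum so that its critical point moves to $0$ [3, Proposition 2.1]. The difficulty is uniformity. If $K$ is the Fourier cut-off, the resonant potential has size about $e^{-s|k|_1}$, which can be exponentially small in $K$. The averaging error is only polynomially small in $K$. Yet the error in $G$ must be small *relative to the potential*.

**The known proof.** The only proof I know is that of [1]. The paper [4] quotes it, and [5] outlines an extension to convex Hamiltonians. It has three stages.

1. It imports the refined averaging theorem [2, Theorem 6.1].
2. For large $k$ it derives a second, "cosine-like" normal form on the strip $|\operatorname{Im}\theta|<1$ [1, Lemma 2.2]. There the mean and the oscillating part of the error have different sizes.
3. It carries both sizes through a fixed-point problem and three changes of variables [1, Lemmas 3.1–3.3]. The fixed point, its square and the potential evaluated at it each need a separate cancellation argument.

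**What is new.** We solve the nonlinear problem first and shrink the strip last. On the strip of half-width about $s|k|_1$, one crude bound on the error suffices. A function bounded by $m$ on that strip oscillates by $O(me^{-s|k|_1})$ on the strip of half-width $1$, however the function was produced. This gives all the relative estimates at once. The second normal form, the two sizes and the cancellation arguments disappear, and the three changes of variables become one. The proof is in Section 3.

Section 4 replaces the first stage by a direct proof, using sup norms and Cauchy estimates along flows.

The translation comes from [1, 3]. Fourier decay is also used in [1, Lemma 2.2], but before the nonlinear step. Averaging by many equal steps goes back to Neishtadt [6] and Pöschel [7], and the idea of losing only $O(1/K)$ of the strip is from [2].

In three places the statement printed in [1] differs from what the proof there uses or obtains. We follow the proof. Section 5 lists these places and shows why the printed wording has to be corrected.

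## 2. Setting and statement

*Analytic* means holomorphic and real at real points. We write $|v|$ for the Euclidean norm, $v^2=v\cdot v$ and $v=(v_1,\hat v)$. For $V\subset\mathbb R^d$, the set $V_\rho$ is its open complex $\rho$-neighbourhood. We put $\mathbb T^d_\sigma=\{x\in\mathbb C^d:|\operatorname{Im}x_j|<\sigma\}/2\pi\mathbb Z^d$. The mean over $\mathbb T$ is $\langle\cdot\rangle$. A function $F$ on $\mathbb T$ is *$\beta$-Morse* if $|F'|+|F''|\ge\beta$ and its values at distinct critical points differ by at least $\beta$.

**The potential.** Fix $n\ge2$, $s>0$, $0<\delta\le1$ and $\beta>0$. Put

$$c_s=\max\{1,1/s\},\qquad c_1=5n(n-1)^{\frac{n-1}2},\qquad c_2=4n^{3/2}c_1,$$

$$N=2\max\Big\{1,\ \frac1s\log\frac{2^{44}(2n/e)^n}{s^n\delta}\Big\}.$$

Note that $Ns\ge2$. Let $H=\frac12y^2+\varepsilon f(x)$, where $0<\varepsilon<1$ and $f=\sum_{\ell\ne0}f_\ell e^{i\ell\cdot x}$ is real with $|f_\ell|\le e^{-s|\ell|_1}$.

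For a primitive $k\in\mathbb Z^n$ let $\pi_kf(\theta)=\sum_jf_{jk}e^{ij\theta}$. Call $k$ *low* if $|k|_1<N$ and *high* otherwise. As in [1], we assume the genericity condition

$$\pi_kf\text{ is }\beta\text{-Morse for low }k,\qquad |f_k|\ge\delta|k|_1^{-n}e^{-s|k|_1}\text{ for high }k.\tag{G}$$

**The parameters.** Fix a cut-off $K\ge12$ and a primitive $k$ with $|k|_1\le K/6$. Throughout, "$K$ large" and the constants implied by $\lesssim$ depend only on $n,s,\delta$. This covers the hypothesis of [1], where $|k|_1\le K_{\rm o}\le K/6$ and $K_{\rm o}$ exceeds an unspecified constant depending on $n,s,\delta$. Put

$$\rho=\frac{\sqrt\varepsilon\,K^{\frac92n+2}}{|k|},\quad R=\frac\rho{|k|},\quad r=\frac R{c_2},\quad\tilde r=\frac R{c_1},$$

$$\varepsilon_k=\frac{2\varepsilon}{|k|^2},\quad\mu=K^{-5n},\quad S=s|k|_1\Big(1-\frac1K\Big)^2,$$

$$(\chi,\beta_k,\sigma,\check\sigma)=\begin{cases}\big(1,\ \varepsilon_k\beta,\ \min\{s/2,1\},\ S\big)&k\text{ low},\\[2pt] \big(|f_k|,\ \varepsilon_k|f_k|,\ 1,\ 1\big)&k\text{ high},\end{cases}\qquad\lambda=4c_s\varepsilon_k\chi .$$

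Then $\chi\le1$ and $\sigma\le\check\sigma\le\min\{S,Ns\}$.

**The coordinates.** Let $A\in{\rm SL}(n,\mathbb Z)$ have first row $k$ and all entries bounded by $|k|_\infty$. (Its existence is recalled at the end of Section 4.) Let $\hat A$ consist of the other rows, and let $w(\hat p)$ be the component of $\hat A^T\hat p$ orthogonal to $k$. Put

$$g_1(\hat p)=-\frac{\hat Ak\cdot\hat p}{|k|^2},\qquad U(z,\hat p)=(z+g_1(\hat p),\hat p),\qquad Q(\hat p)=\frac{w(\hat p)^2}{|k|^2}.$$

These definitions give

$$A^TU(z,\hat p)=zk+w(\hat p).\tag{1}$$

Let $\Lambda=\{\ell\in\mathbb Z^n\setminus\mathbb Zk:|\ell|_1\le K\}$. The domains are

$$\hat D=\{\hat p\in\mathbb R^{n-1}:|w(\hat p)|<1,\ |w(\hat p)\cdot\ell|\ge3K\rho\ \text{ for all }\ell\in\Lambda\},$$

$$I=(-R,R),\qquad D=I\times\hat D,\qquad\mathscr D=UD.$$

A *secular Hamiltonian* is an analytic function on $\mathscr D_{\tilde r}\times\mathbb T_S$ of the form

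$$\overline H(Y,\theta)=\tfrac12(A^TY)^2+\varepsilon\,\pi_kf(\theta)+\varepsilon\gamma(Y,\theta),\qquad|\gamma|\le2K^{-6n-1}.\tag{2}$$

The averaged Hamiltonians of [1, Theorem 2.1(ii)] have this form. In Section 4 we prove directly that averaging $H$ produces one.

Finally, for an analytic function $v(\hat p,\theta)$ let

$$T_v(p,q)=\Big(p_1+v(\hat p,q_1),\ \hat p,\ q_1,\ \hat q-\partial_{\hat p}\int_0^{q_1}v(\hat p,\theta)\,d\theta\Big).$$

This is the time-one map of the Hamiltonian $-\int_0^{q_1}v\,d\theta$, so it is symplectic. Also $T_v\circ T_{v'}=T_{v+v'}$. The maps with $v$ independent of $\theta$ belong to the group $\mathfrak G_\dagger$ of [1].

**Theorem 1** ([1, Theorem 3.1]). *Assume (G), let $K$ be large, and let $\overline H$ be any secular Hamiltonian.*

**(i)** *There is an analytic symplectic map $\Phi:D\times\mathbb R^n\to\mathbb R^{2n}$ that fixes $\hat p$ and $q_1$ and is symplectic in $(p_1,q_1)$ for each $\hat p$. Its first $n+1$ components depend only on $(p,q_1)$ and define a map*

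$$\check\Phi:D_r\times\mathbb T_{\check\sigma}\to\mathscr D_{\tilde r}\times\mathbb T_{\check\sigma}.$$

*There are analytic functions $\nu,G,h$ such that*

$$\overline H\circ\check\Phi=\frac{|k|^2}2\Big[(1+\nu(p,q_1))\,p_1^2+G(\hat p,q_1)+h(\hat p)\Big],\qquad\sup_{\hat D_{2r}}|h-Q|\le6\varepsilon_k\mu .$$

**(ii)** *The Hamiltonian $(1+\nu)p_1^2+G$ is in generic standard form with reference potential $\bar G=\varepsilon_k\pi_kf$. That is, $\langle G\rangle=\langle\bar G\rangle=0$, the function $\bar G$ is $\beta_k$-Morse, $0<\lambda\le2^{-16}r^2$, and on $D_r\times\mathbb T_\sigma$*

$$|\bar G|\le\lambda,\qquad|G-\bar G|\le\lambda\mu,\qquad|\nu|\le\mu .$$

*Moreover, with $\kappa=\max\{c_2,4c_s,4c_s/\beta\}$, which does not depend on $k$,*

$$1/\kappa\le\sigma\le1,\qquad1\le R/r\le\kappa,\qquad1/2\le\lambda/\beta_k\le\kappa .$$

**(iii)** *One has $\Phi=T_{g_1}\circ T_\eta\circ T_{g_3}$, where $g_3=g_3(\hat p)$ and $T_\eta(p,q)=(p_1+\eta,\hat p,q_1,\hat q+\zeta)$. The functions $g_3$, $\eta(\hat p,q_1)$ and $\zeta(\hat p,q_1)$ are analytic, and*

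$$\sup_{\hat D_{4r}}|g_3|<\frac{\varepsilon_k\mu}{K^{n+1}r},\qquad\sup_{\hat D_{4r}\times\mathbb T_{\check\sigma}}|\eta|<\frac{\varepsilon_k\chi\mu}r,\qquad\sup_{\hat D_{2r}\times\mathbb T_{\check\sigma}}|\zeta|<\frac{4\varepsilon_k\chi\mu}{r^2}.$$

## 3. Proof of Theorem 1

**Step 1: one translation on the wide strip.** The coefficients of $g_1$ are at most $\sqrt n$ in modulus, so $\|U\|^2\le n+(n-1)n=n^2$. Since $4\sqrt2\,nr\le\tilde r$, the map $U$ sends $I_{4r}\times\hat D_{4r}$ into $\mathscr D_{\tilde r}$. By (1) and (2), on $I_{4r}\times\hat D_{4r}\times\mathbb T_S$ we have

$$\frac2{|k|^2}\,\overline H(U(z,\hat p),\theta)=z^2+W(z,\hat p,\theta)+\bar G(\theta)+Q(\hat p),\qquad|W|\le m:=\frac{2\varepsilon_k\mu}{K^{n+1}}.$$

Also $\varepsilon_k/r^2=2c_2^2|k|^2K^{-9n-4}\lesssim K^{-9n-2}$. So for large $K$ we have $m\le\mu r^2$ and $\lambda\le2^{-16}r^2$.

For $z\in I_{2r}$, Cauchy's estimates give $|W_z|\le m/(2r)$ and $|W_{zz}|\le m/(2r^2)$. By Rouché's theorem, $2z+W_z$ has exactly one zero $u(\hat p,\theta)$ in $|z|<r$, and this zero is simple. By uniqueness and the implicit function theorem, $u$ is analytic on $\hat D_{4r}\times\mathbb T_S$. Put $E=u^2+W(u,\hat p,\theta)$. Since $2u=-W_z(u,\hat p,\theta)$,

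$$|u|\le\frac m{4r},\qquad|E|\le2m\qquad\text{on }\hat D_{4r}\times\mathbb T_S.\tag{3}$$

For $p_1\in I_r$, the segment from $u$ to $u+p_1$ lies in $I_{2r}$. Taylor's formula at the critical point $u$ gives

$$(u+p_1)^2+W(u+p_1,\hat p,\theta)=E+(1+\nu)p_1^2,\qquad\nu=\int_0^1(1-t)\,W_{zz}(u+tp_1,\hat p,\theta)\,dt,$$

and $|\nu|\le\mu$. Define

$$\Phi=T_{g_1+u},\quad g_3=\langle u\rangle,\quad\eta=u-\langle u\rangle,\quad h=Q+\langle E\rangle,\quad G=\bar G+E-\langle E\rangle .$$

Then $\check\Phi(p,q_1)=(U(p_1+u,\hat p),q_1)$ and $\langle G\rangle=0$. Together with (3), this proves (i), the factorization in (iii) and the bound on $g_3$.

**Step 2: shrinking the strip.** Every bounded holomorphic function $F$ on $\mathbb T_S$ satisfies

$$\sup_{\mathbb T_{\check\sigma}}|F-\langle F\rangle|\lesssim K^n\chi\,\sup_{\mathbb T_S}|F|.\tag{4}$$

For low $k$ this is trivial, because $\chi=1$. For high $k$ we have $\check\sigma=1$, $S\ge3/2$ and $S\ge s|k|_1-s/3$. The Fourier coefficients satisfy $|F_j|\le e^{-|j|S}\sup|F|$, and by (G)

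$$\sum_{j\ne0}e^{-|j|(S-1)}\lesssim e^{-S}\lesssim e^{-s|k|_1}\le\delta^{-1}K^n|f_k|.$$

This proves (4). Apply it to $E$ and $u$. By (3),

$$|G-\bar G|+r|\eta|\lesssim K^n\chi m=\frac{2\varepsilon_k\chi\mu}K\qquad\text{on }\hat D_{4r}\times\mathbb T_{\check\sigma}.$$

Since $\langle\eta\rangle=0$, the primitive $\int_0^{q_1}\eta\,d\theta$ is periodic. It is therefore bounded by $(\pi+\check\sigma)\sup|\eta|\lesssim\sup|\eta|$. Cauchy's estimate in $\hat p$ now gives $r^2|\zeta|\lesssim\varepsilon_k\chi\mu/K$ on $\hat D_{2r}\times\mathbb T_{\check\sigma}$. For large $K$ the factor $1/K$ absorbs the constants, and the stated bounds on $G-\bar G$, $\eta$ and $\zeta$ follow.

**Step 3: the reference potential.** What remains concerns only $\pi_kf$, and is the elementary computation of [1, §1.1].

For low $k$, the function $\bar G$ is $\beta_k$-Morse by (G). On $\mathbb T_\sigma$ we have $|\pi_kf|\le2\sum_{j\ge1}e^{-js/2}\le4/s$, so $|\bar G|\le\lambda$.

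For high $k$, put $t=s|k|_1\ge Ns\ge2$. After a real shift of $\theta$ we can write $\pi_kf=2|f_k|F$ with $F=\cos\theta+\psi$, where $\psi$ collects the modes $|j|\ge2$. Using (G), the inequality $t^ne^{-t/2}\le(2n/e)^n$ and the definition of $N$, we get

$$\sup_{\mathbb T_1}|\psi|\le\frac1{|f_k|}\sum_{j\ge2}e^{-j(t-1)}\le\frac{2e^2\,t^ne^{-t}}{\delta s^n}\le\frac{2e^2(2n/e)^n}{\delta s^n}\,e^{-Ns/2}<2^{-40}.$$

Hence $|F|\le2$ on $\mathbb T_1$, which gives $|\bar G|\le\lambda$.

By Cauchy's estimates, $|\psi|,|\psi'|,|\psi''|\le\frac1{10}$ on $\mathbb T$. So $|F'|+|F''|\ge\frac45$, and all critical points of $F$ lie in the two arcs where $|\sin\theta|\le\frac1{10}$. On these arcs $|\cos\theta|\ge\frac9{10}$, so $F''\ne0$ and each arc contains at most one critical point. Moreover $F\ge\frac45$ on one arc and $F\le-\frac45$ on the other. Thus $F$ is $\frac12$-Morse, and $\bar G$ is $\beta_k$-Morse.

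Finally, $1/(2c_s)\le\sigma\le1$ and $R/r=c_2$. The ratio $\lambda/\beta_k$ equals $4c_s/\beta$ or $4c_s$, and $\beta_k\le\max_{\mathbb T}\bar G-\min_{\mathbb T}\bar G\le2\lambda$. This gives the inequalities involving $\kappa$. ∎

## 4. Averaging produces a secular Hamiltonian

This is the input that [1] takes from [2]. It does not need (G). Put $V=A^T\mathscr D$, $s_0=s(1-\frac1K)$ and $s_1=s(1-\frac3{2K})$.

**Proposition 2.** *For large $K$ there is an analytic symplectic map $\Psi:V_{\rho/2}\times\mathbb T^n_{s_1}\to V_\rho\times\mathbb T^n_{s_0}$ such that*

$$H\circ\Psi=\tfrac12y^2+\varepsilon\big(\pi_kf(k\cdot x)+\Gamma(y,k\cdot x)+f^*(y,x)\big).$$

*Here $f^*$ has no Fourier modes in $\mathbb Zk$, and for $y\in V_{\rho/2}$*

$$\sum_{j\in\mathbb Z}|\Gamma_j(y)|e^{|j|S}\lesssim K^{-7n},\qquad\sum_{\ell\in\mathbb Z^n}|f^*_\ell(y)|e^{s|\ell|_1/2}\le e^{-Ks/3}.$$

To obtain (2), make the symplectic change $(y,x)=(A^TY,A^{-1}\xi)$, under which $k\cdot x=\xi_1$. Since $\|A\|\le n|k|$, we have $A^T(\mathscr D_{\tilde r})\subset V_{\rho/5}$. Since $7n>6n+1$, dropping $f^*$ leaves a secular Hamiltonian when $K$ is large.

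*Proof.* By (1), each $y\in V_\rho$ lies within $2\rho$ of some $w(\hat p)$ with $\hat p\in\hat D$. Hence

$$|y\cdot\ell|\ge K\rho\qquad(y\in V_\rho,\ \ell\in\Lambda).\tag{5}$$

Let $a=\rho/(2K)$ and $b=s/(2K^2)$. For $0\le t\le K$ let $\|\cdot\|_t$ be the sup norm on $\Omega_t=V_{\rho-ta}\times\mathbb T^n_{s_0-tb}$. We need a map $\Omega_K\to\Omega_0$. Put

$$PF=\sum_{\ell\in\Lambda}F_\ell(y)e^{i\ell\cdot x},\qquad[F]_t=\sum_{\ell\in\Lambda}\|F_\ell\, e^{i\ell\cdot x}\|_t .$$

Each Fourier term of $F$ has norm at most $\|F\|_t$, so $\|PF\|_t\le[F]_t\lesssim K^n\|F\|_t$. Put also

$$M=(1+2K/s)^n\lesssim K^n,\qquad\tau=\varepsilon K^2/\rho^2=|k|^2K^{-9n-2}\le K^{-9n}.$$

Both $\|f\|_0$ and $[f]_0$ are at most $\sum_\ell e^{-s|\ell|_1/K}\le M$.

*One step.* Let $0\le j\le K-1$, and let $F$ be analytic on $\Omega_j$ with $\|F\|_j\le5M$ and $[F]_j\le M$. The analytic function

$$\phi=\varepsilon\sum_{\ell\in\Lambda}\frac{F_\ell(y)}{i\,y\cdot\ell}\,e^{i\ell\cdot x}$$

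solves $y\cdot\phi_x=\varepsilon PF$. By (5), $\|\phi\|_j\le\varepsilon[F]_j/(K\rho)\lesssim ab\,\tau[F]_j$. Cauchy's estimates on $\Omega_{j+1/2}$ give

$$|\phi_x|\lesssim a\tau[F]_j,\qquad|\phi_y|\lesssim b\tau[F]_j.$$

Since $\tau M$ is small, the flow $X^t$ of $\dot y=-\phi_x$, $\dot x=\phi_y$ maps $\Omega_{j+1}$ into $\Omega_{j+1/2}$ for $0\le t\le1$. Any bounded holomorphic $v$ on $\Omega_j$ satisfies $a|v_y|+b|v_x|\lesssim\|v\|_j$ on $\Omega_{j+1/2}$. Integrating along the flow gives

$$\|v\circ X^t-v\|_{j+1}\lesssim\tau[F]_j\|v\|_j.\tag{6}$$

Along the flow, $\frac12y^2$ has derivative $-\varepsilon PF$. So $(\frac12y^2+\varepsilon F)\circ X^1=\frac12y^2+\varepsilon F^+$, where

$$F^+=F\circ X^1-\int_0^1(PF)\circ X^t\,dt=:F-PF+\Delta .$$

By (6) with $v=F$ and $v=PF$, we get $\|\Delta\|_{j+1}\lesssim\tau K^n[F]_j$. Since $PF^+=P\Delta$, we also get $[F^+]_{j+1}\lesssim\tau K^{2n}[F]_j$. Thus, for large $K$,

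$$[F^+]_{j+1}\le\tfrac12e^{-s}[F]_j,\qquad\|F^+\|_{j+1}\le\|F\|_j+2[F]_j .$$

*Iteration.* Start from $F^0=f$ and set $F^{j+1}=(F^j)^+$. By induction,

$$[F^j]_j\le(2e^s)^{-j}M,\qquad\|F^j\|_j\le M+2\sum_{i<j}[F^i]_i\le5M.$$

So we can make $J=\lfloor K\rfloor$ steps. Let $\Psi$ be the composition of the time-one maps, restricted to $\Omega_K$. Let $\Gamma_j=F^J_{jk}-f_{jk}$, and let $f^*$ be the part of $F^J$ with modes outside $\mathbb Zk$.

The modes in $\mathbb Zk$ are changed only by the terms $\Delta$, whose sum has norm $\lesssim\tau K^{2n}$ on $\Omega_K$. Since $s_1|k|_1-S\ge s|k|_1/(4K)$,

$$\sum_j|\Gamma_j|e^{|j|S}\lesssim\tau K^{2n}\sum_je^{-|j|s|k|_1/(4K)}\lesssim\frac{\tau K^{2n+1}}{|k|}\le K^{-7n}.$$

In the sum for $f^*$, the modes in $\Lambda$ contribute at most $[F^J]_J\lesssim K^ne^{-Ks}$. For $K\ge30$ we have $s_1-s/2\ge0.45\,s$, so the other modes contribute at most

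$$5M\sum_{|\ell|_1>K}e^{-0.45\,s|\ell|_1}\lesssim K^ne^{-0.4Ks}.$$

For large $K$ the total is at most $e^{-Ks/3}$. ∎

**The matrix $A$.** This is the classical triangular basis of a lattice. Choose $i$ with $k_i\ne0$. Let $v_1=k$, and let $v_2,\dots,v_n$ be the coordinate vectors other than the $i$-th. For each $j\ge2$ choose an integer vector $b_j=\sum_{l\le j}t_lv_l$ with the least possible $t_j>0$. Then $t_j\le1$, and by subtracting multiples of $v_l$ we may assume $0\le t_l<1$ for $l<j$.

Since $k$ is primitive, division with remainder shows that $k,b_2,\dots,b_n$ is a basis of $\mathbb Z^n$. The entries of $b_j$ are integers of modulus less than $|k|_\infty+1$, hence at most $|k|_\infty$. Take these vectors as the rows of $A$, changing the sign of $b_n$ if necessary.

## 5. Comparison with the printed statement

Nothing in this section is needed for the proofs. Up to notation, Theorem 1 differs from the wording of [1, Theorem 3.1] in the following three places.

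**(a) A factor 4.** The paper prints $c_s$ instead of $4c_s$ in $\lambda$ and in the last entry of $\kappa$. Its proof uses $4c_s$, as the last display of that proof shows. The printed $\lambda$ is too small: for high $k$ and $s\ge1$, Step 3 gives $\max_{\mathbb T}|\bar G|>\varepsilon_k|f_k|=c_s\varepsilon_k\chi$.

**(b) The set $\mathscr D$.** The paper writes $\mathscr D=A^{-T}\mathcal R^{1,k}$, where $\mathcal R^{1,k}$ is the resonant zone in the unit ball. Its proof identifies this set with $UD$ [1, Lemma 3.1], which is our definition. In fact $V=A^TUD$ contains $\mathcal R^{1,k}$ and is slightly larger, mainly because it is cut off by $|w|<1$ rather than by $|y|<1$.

The inclusion in (i) needs the larger set. For $n=2$, $k=(1,0)$ and $3K\rho\uparrow1$, the zone $\mathcal R^{1,k}$ shrinks to two points, while $D$ keeps its width $2R=20\tilde r$. Proposition 2 carries out the averaging on the larger set.

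**(c) The bound on $g_3$.** The paper prints $|g_3|<\varepsilon_k\chi\mu/r$. Its proof gives $|g_3|<\frac23\varepsilon_k\mu/r$, without the factor $\chi$ [1, Lemma 3.2, where $g_3=\mathfrak p_{\rm o}$]. Our bound is stronger than the one proved there. It implies the printed one whenever $\chi\ge K^{-n-1}$, in particular for all low $k$.

The printed bound is false for general secular Hamiltonians, even for those obtained by averaging $H$. Take $|k|_1=\lfloor K/6\rfloor$ with $K$ large, and take $\varepsilon$ so small that $\hat D\ne\emptyset$. Compose $\Psi$ with the symplectic translation $y\mapsto y+dk$, where $d=\varepsilon_kK^{-7n}/r\ll r$. On $V_{\rho/5}$ we have $|y\cdot k|\lesssim|k|^2r$, so the translation changes $\frac12y^2$ by $O(\varepsilon K^{-7n})$. The new map therefore also satisfies the estimates of Proposition 2 there, and it yields a second secular Hamiltonian whose critical point is $u-d$.

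In any standard form, $p_1=0$ is a critical point in $p_1$. So $g_3+\eta$ must equal $u$ for the first Hamiltonian and $u-d$ for the second. If the printed bounds held for both, we would get $d<4\varepsilon_k\chi\mu/r$. This says $K^{-2n}<4\chi\le4e^{-s|k|_1}$, which fails for large $K$.

## References

1. L. Biasco, L. Chierchia, *Global properties of generic real-analytic nearly-integrable Hamiltonian systems*, arXiv:2306.13527 (2023). Numbering and quotations refer to the arXiv text.
2. L. Biasco, L. Chierchia, *On the topology of nearly-integrable Hamiltonians at simple resonances*, Nonlinearity 33 (2020); arXiv:1907.09434.
3. L. Biasco, L. Chierchia, *Complex Arnol'd–Liouville maps*, arXiv:2306.00875 (2023).
4. L. Biasco, L. Chierchia, *Singular KAM theory*, arXiv:2309.17041 (2023).
5. S. Barbieri, L. Biasco, L. Chierchia, D. Zaccaria, *Singular KAM theory for convex Hamiltonian systems*, arXiv:2507.12101 (2025).
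6. A. I. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. 48 (1984), 133–139.
7. J. Pöschel, *Nekhoroshev estimates for quasi-convex Hamiltonian systems*, Math. Z. 213 (1993), 187–216.
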